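# A sharp bound for exceptional surgeries on alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a hyperbolic link with a prime, twist-reduced alternating diagram, and let $n(K)$ be the number of times a component $K$ passes through a twist region. We prove that Dehn filling any set of components $K_i$ along slopes $p_i/q_i$ gives a hyperbolic manifold whenever $n(K_i)|q_i|\ge 7$ for all $i$. The constant 7 is optimal. The previous general bound, due to Lackenby, was 17. The case of knots contains the theorem of Ichihara and Masai, and the proof uses no computer calculation. The result also holds for alternating links on surfaces of higher genus.

## 1. Introduction

Let $D$ be an alternating diagram of a link $L$. A *bigon edge* of $D$ is a side of a two-sided region. For a component $K$ of $L$, let $n(K)$ be the number of edges of $D$ in $K$ that are not bigon edges.

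For the diagrams considered here, $n(K)$ is the number of times $K$ passes through a *twist region*, meaning a maximal chain of bigons or a crossing on no bigon. If $t(D)$ is the number of twist regions, then $\sum_K n(K)=2t(D)$.

### Previous results

The best previously known results excluding exceptional surgeries in this setting are the following. We state them using geometrization.

* Lackenby [L1, Theorem 5.1] considered connected prime alternating diagrams. Filling every component $K$ along a slope $p/q$ with $n(K)|q|\ge17$ gives a hyperbolic manifold.
* Futer and Purcell [FP] considered prime twist-reduced diagrams, not necessarily alternating, with *at least six crossings in every twist region*. If $n(K)\ge7$ for all $K$, then every non-trivial filling is hyperbolic.
* Ichihara and Masai [IM, Theorem 1.1] proved that a hyperbolic alternating *knot* with a non-trivial exceptional surgery is arborescent, and deduced a classification of these surgeries. They used Lackenby's bound to reduce to 30,404 links, which they checked on a supercomputer.
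* Howie and Purcell [HP, Theorem 1.1] considered alternating knots on surfaces of positive genus, with disc regions and representativity greater than 4. They excluded non-trivial exceptional fillings when the twist number is at least 9 or the genus is at least 5.

### New results

**Theorem A.** *Let $L\subset S^3$ be a hyperbolic link with a connected, prime, twist-reduced alternating diagram. Let $N$ be obtained from the exterior of $L$ by filling some or all of the components, $K_i$ along the slope $p_i/q_i$.*

1. *If $n(K_i)|q_i|\ge7$ for every filled component, then $N$ is hyperbolic.*
2. *If $n(K_i)|q_i|\ge6$ for every filled component, then $N$ is irreducible and $\pi_1(N)$ is infinite.*

*Neither constant can be lowered.*

Every hyperbolic alternating link has such a diagram [M2, L2]. Thus Theorem A replaces Lackenby's 17 by the optimal constant. It also removes the six-crossing hypothesis of Futer and Purcell for alternating diagrams.

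**Corollary B.**

1. *Every filling of a hyperbolic alternating link in $S^3$ in which all denominators satisfy $|q_i|\ge4$ is hyperbolic.*
2. *A hyperbolic alternating knot with a non-trivial exceptional surgery has a diagram with at most three twist regions. It is a two-bridge knot or a three-strand pretzel knot.*

Part 2 also follows from the classification in [IM]. We include it to show that the main theorem of [IM] is a special case of Theorem A.

We prove Theorem A in a more general setting. Call a compact 3-manifold *hyperbolic* if, after its torus boundary components are deleted, it has a complete finite-volume hyperbolic metric with totally geodesic (possibly empty) boundary. The following hypotheses are in force throughout.

* **(H1)** $Y$ is a compact connected orientable 3-manifold, and $\Sigma$ is a closed connected oriented surface in its interior. Either $(Y,\Sigma)=(S^3,S^2)$ or $\Sigma$ has positive genus. The link $L$ has an alternating diagram $D$ on $\Sigma$ whose regions are open discs.
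* **(H2)** $D$ is *prime* and *twist-reduced*. That is, let $\delta$ be a simple closed curve bounding a disc in $\Sigma$. If $\delta$ meets $D$ transversely in two points of edges, then $\delta$ bounds a disc containing no crossing. If $\delta$ meets $D$ only in two crossings, passing diagonally through each, then $\delta$ bounds a disc in which $D$ is a chain of bigons joining those crossings.
* **(H3)** Let $C$ be $Y$ cut along $\Sigma$, and let $\Sigma^\pm\subset\partial C$ be the two copies of $\Sigma$. A closed curve in $\Sigma^\pm$ that avoids the crossings, meets $D$ transversely at most four times, and is null-homotopic in $C$, is null-homotopic in $\Sigma^\pm$.
* **(H4)** The exterior $X$ of $L$ is hyperbolic.

Condition (H3) is automatic if $\Sigma$ is a sphere or is $\pi_1$-injective, for example if $Y=\Sigma\times[-1,1]$. In general it is the singular form of the condition "representativity greater than 4" in [HP]. The two forms are equivalent, because the proof of the loop theorem changes a boundary curve only by cutting and pasting at double points. We use only the form stated.

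**Theorem C.** *Statements 1 and 2 of Theorem A hold under (H1)–(H4), where $|q_i|$ is the intersection number of the filling slope with the meridian. In particular, if $L$ is a knot and either $t(D)\ge4$ or $\Sigma$ has genus at least 2, then every non-trivial filling is hyperbolic.*

This lowers the thresholds 9 and 5 of Howie and Purcell to 4 and 2.

These results follow from an inequality for singular surfaces. Let $F$ be a compact connected orientable surface with non-empty boundary. Call a map $f:(F,\partial F)\to(X,\partial X)$ *essential* if:

* no boundary curve is null-homotopic in $\partial X$; and
* every properly embedded arc whose image is homotopic into $\partial X$, relative to its endpoints, cuts a disc off $F$.

For a closed curve $c$ on the torus around $K$, put $\|c\|=n(K)|q|$, where $q$ is the algebraic intersection number of $c$ with the meridian. For a curve on $\partial Y$, put $\|c\|=0$.

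**Theorem D.** *Every essential map satisfies*
$$\sum_{c\subset\partial F}\|f(c)\|\le-6\chi(F).$$

For embedded spanning surfaces in $S^3$, this has the form of the crosscap number bound of Kalfagianni and Lee [KL]. To exclude small Seifert fillings we need it for singular surfaces.

The framework of the proof is that of Lackenby [L1]: the checkerboard decomposition and a combinatorial Gauss–Bonnet formula. The target constant, one sixth of a unit of Euler characteristic for each passage through a twist region, is the one found in [FP] for highly twisted links. The new ingredient is a rule, given in Section 4, that divides $\|c\|$ *unequally* between the pieces of $F$ above and below the diagram. Planarity then shows that no piece receives too much.

## 2. The diagram

Orient each edge of $D$ from its overcrossing end, the *tail*, to its undercrossing end, the *head*. The boundary of each region is then an oriented cycle. Colour each region according to whether this orientation agrees with that of $\Sigma$. Regions that are *adjacent*, meaning that they share an edge, have different colours. Hence a closed curve in general position meets $D$ an even number of times.

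Let $\widetilde D$ be the lift of $D$ to the universal cover $\widetilde\Sigma$, which is a sphere or a plane. For a region $R$ of $\widetilde D$, write

* $R[a]$ for the region across the side $a$ of $R$;
* $R^x$ for the region diagonally opposite $R$ at its corner $x$.

Thus $R^x$ has the colour of $R$, and $R[a]$ has the other colour.

A *circuit* is a simple closed curve in $\widetilde\Sigma$ that runs through distinct regions, passing from each to the next across an edge or diagonally through a crossing. We repeatedly use the fact that two closed curves in $\widetilde\Sigma$ that cross transversely at one point must meet again.

**Lemma 2.1.** *The following hold in $\widetilde D$.*

*(a) Two regions share at most one edge. The four regions at a crossing are distinct.*

*(b) If regions of different colours have a common corner $x$, then they are adjacent, and $x$ is an endpoint of their common edge.*

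*(c) If a side $a$ of $R$ has endpoints $u,u'$, then $R^u=R^{u'}$ if and only if $R[a]$ is a bigon.*

*(d) If $R^u=R^v$ for distinct corners $u,v$ of $R$, then one of the two paths in $\partial R$ between $u$ and $v$ has a bigon across each of its edges.*

*Proof.* (a) Two common edges give a circuit. Its projection to $\Sigma$ consists of one arc in a region of each colour, so it is simple. It crosses two distinct edges, since each edge of $D$ has only one side of a given colour. It is null-homotopic, so it bounds a disc. This contradicts primeness.

If two opposite regions at a crossing coincided, a region between them would therefore be a monogon. By primeness, a monogon occurs only in the one-crossing diagram on $S^2$, which (H4) excludes.

(b) Regions of different colours at $x$ share an edge at $x$, and by (a) this is their only common edge.

(c) The sides of $R[a]$ next to $a$ separate $R[a]$ from $R^u$ and from $R^{u'}$. By (a), they coincide exactly when $R^u=R^{u'}$.

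(d) Put $R'=R^u$, and let $\delta$ be the circuit through $R,u,R',v$. By (H2), it suffices to show that $\delta$ can be chosen to project to a simple curve. We may assume that the genus is positive. The deck group is then torsion-free and acts freely on regions.

If $u$ and $v$ had the same image, a non-trivial deck transformation would preserve $\{R,R'\}$, and its square would fix $R$. So their images differ. The projection of $\delta$ is therefore simple unless $R'=gR$ for some $g\ne1$. In that case its two arcs lie in one disc, and we choose them to be disjoint or to cross once. If they crossed once, then $\delta$ and $g\delta$ would meet in exactly one transverse point, which is impossible. ∎

**Lemma 2.2.** *Let $c$ be the common edge of regions $R,R'$ of $\widetilde D$, and let $v$ be its head. Let $b$ and $b'$ be the sides of $R$ and $R'$ with tail $v$, and let $w,w'$ be their heads. If $R^w$ is adjacent to $R'$ and $(R')^{w'}$ is adjacent to $R$, then $b$ or $b'$ is a bigon edge.*

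*Proof.* We have $R[b]=(R')^v$ and $R'[b']=R^v$. So there is a circuit through the regions $R',(R')^v,R^w$, and another through $R,R^v,(R')^{w'}$. The only crossing on either circuit is $v$, where they cross transversely. They must meet again, so they share a region. Comparing colours gives $R^w=R^v$ or $(R')^{w'}=(R')^v$. Now apply Lemma 2.1(c). ∎

## 3. Surfaces in the checkerboard decomposition

### 3.1. The decomposition

We recall the standard decomposition of $X$; see [M1], [L1, §5] and [HP, §3].

At each crossing $x$, a *crossing arc* $\alpha_x\subset X$ joins the overstrand to the understrand. The two checkerboard surfaces meet in these arcs, which cut them into *faces*, one for each region $R$. The sides of a face alternate between two kinds:

* *crossing sides* $\alpha_x$, one for each corner $x$ of $R$;
* *boundary sides* $(R,a)\subset\partial X$, one running along each side $a$ of $R$.

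The two boundary sides along an edge $a$ together form a meridian $\mu_a$ of $L$.

The boundary sides cut the tori around $L$ into *squares*. Each crossing has an upper square, which covers the top of its overstrand from the preceding crossing to the following one. It also has a lower square, which covers the bottom of its understrand.

Cutting $X$ along the faces gives a copy of $C$. On $\Sigma^+$ we see the diagram $D$ with each crossing enlarged to its upper square. The dictionary for a face $R$ is as follows.

> On $\Sigma^+$, the boundary side $(R,a)$ appears at the corner of $R$ at the **tail** of $a$. The crossing side $\alpha_y$ appears as the side of $R$ with **head** $y$.

On $\Sigma^-$ the same holds with lower squares, and with heads and tails exchanged.

### 3.2. Normal position

Let $f$ be an essential map in general position, and let $\Gamma\subset F$ be the preimage of the faces. It consists of circles and a graph. The graph has 4-valent interior vertices, which map to crossing arcs, and 1-valent vertices on $\partial F$. We call the latter *ends*.

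**Lemma 3.1.** *After a homotopy of $f$ as a map of pairs:*

1. *no edge of $\Gamma$ has both endpoints on the same side of its face;*
2. *no edge of $\Gamma$ joins a boundary side of its face to a neighbouring crossing side;*
3. *no arc of $\partial F$ in a square has both endpoints on the same side of the square;*
4. *no circle of $\Gamma$ bounds a disc whose interior misses $\Gamma$.*

*Proof.* Minimize lexicographically the numbers of interior vertices, ends and circles. By (H4), $\pi_2(X)=0$ and $\partial X$ is $\pi_1$-injective. Hence redefining $f$ on a disc, or on a half-disc along $\partial F$, does not change its homotopy class.

Suppose an edge $\gamma$ has both endpoints on one crossing side $\alpha$. These endpoints are distinct, because the four half-edges at an interior vertex map to the four different half-planes at $\alpha$. Slide $f(\gamma)$ in its face until it is close to $\alpha$. The boundary of a small disc neighbourhood of $\gamma$ now maps near $\alpha$ and misses the half-plane containing $f(\gamma)$. So we can redefine $f$ on this disc to miss $\alpha$. This removes two interior vertices.

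Suppose $\gamma$ violates (2). Slide it close to the common endpoint of the two sides. The frontier of a half-disc neighbourhood of $\gamma$ can then be pushed into $\partial X$, parallel to the crossing arc and without meeting it. Redefine $f$ on the half-disc by this homotopy. This removes one interior vertex.

Suppose $\gamma$ has both endpoints on one boundary side. Then $f(\gamma)$ is homotopic into $\partial X$, so $\gamma$ cuts a disc off $F$. A parallel arc just outside this disc is homotopic into a square without meeting any face. Redefine $f$ on the enlarged disc by this homotopy. This removes at least two ends and creates no interior vertex.

An arc violating (3) can be pushed across the side, which removes two ends and creates no interior vertex. If (4) fails, redefine $f$ on a slightly larger disc so that it runs parallel to the face. This removes a circle. Each case contradicts minimality. ∎

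Assume from now on that $f$ is in this position. Cut $F$ along $\Gamma$ into *pieces*. For a piece $U$, let $k=k(U)$ be the number of arcs of $\partial U$ on $\partial F$, not counting whole circles. Let $j=j(U)$ be the number of corners of $U$ at interior vertices. Define its *capacity* by
$$\operatorname{cap}(U)=3k+\tfrac32 j-6\chi(U).$$

If $\Gamma$ has $V_4$ interior vertices and $V_1$ ends, then $\sum j=4V_4$, $\sum k=V_1$, and $\chi(F)=\sum\chi(U)-V_4-\frac12V_1$. Hence
$$\sum_U\operatorname{cap}(U)=-6\chi(F).\tag{1}$$

Give an edge $a$ of $D$ the *weight* $\omega(a)=0$ if it is a bigon edge, and $\omega(a)=1$ otherwise. An end $z$ on the boundary side $(R,a)$ has weight $\omega(z)=\omega(a)$.

Orient $L$, and co-orient all the meridians $\mu_a$ accordingly. Orient each component of $\partial F$ so that its algebraic intersection with these meridians is non-negative. Let $\varepsilon(z)=\pm1$ be the sign of the intersection at the end $z$. Summing over the meridians $\mu_a$ of the non-bigon edges gives
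$$\sum_{c\subset\partial F}\|f(c)\|=\sum_z\varepsilon(z)\omega(z).\tag{2}$$

We also record a **sign rule**. If an arc of $\partial F$ in a square joins the two boundary sides along one edge $a$, then its ends have opposite signs. This is because the square abuts both of these boundary sides from the same side of $\mu_a$.

## 4. Dividing the weights

Call an edge of $\Gamma$ a *chord* if both its endpoints are ends, and a *leg* if exactly one is. For each end $z$ we will write
$$\omega(z)=\lambda^+(z)+\lambda^-(z),\qquad \lambda^\pm(z)\in\{0,\tfrac12,1\}.$$
The amount $\lambda^\pm(z)$ goes to the piece on the $\Sigma^\pm$ side of the face. To state the rules, lift the region of the chord or leg to a region $R$ of $\widetilde D$. The choice of lift does not matter.

### Chords

Let $a_1,\dots,a_m$ be the sides of $R$ in their oriented cyclic order. Suppose a chord joins $(R,a_i)$ to $(R,a_{i+d})$, where $0<d<m$. Call it *short from $a_i$ to $a_{i+d}$* if at least one of the following holds:

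* $d=1$;
* $a_i,\dots,a_{i+d-1}$ are all bigon edges;
* $a_{i+1},\dots,a_{i+d}$ are all bigon edges.

**Chord rule.** If a chord is short from $a$ to $a'$, give all the weight of its end on $(R,a)$ to the $+$ side, and all the weight of its end on $(R,a')$ to the $-$ side. If a chord is short in neither direction, divide the weight of each end equally.

This rule is consistent. Suppose a chord is short in both directions. Then all sides of $R$ other than $a,a'$ are bigon edges. If $a$ and $a'$ both had weight 1, we would have $d=m-d=1$, so $R$ would be a bigon, which is absurd. If only one of them, say $a$, had weight 1, then Lemma 2.1(c), applied along the other sides, would show that the regions opposite $R$ at the two endpoints of $a$ coincide. Then $a$ would be a bigon edge after all. So both ends have weight zero.

The two ends $z,z'$ of any chord satisfy
$$\lambda^+(z)+\lambda^+(z')\le1,\qquad\lambda^-(z)+\lambda^-(z')\le1.\tag{3}$$

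### Legs

Suppose a leg joins $(R,a)$ to $\alpha_y$. We use the following *leg notation*:

* $u$ and $u'$ are the tail and head of $a$;
* $e$ is the side of $R$ with head $y$, and $e'$ is the side of $R$ with tail $y$.

By Lemma 3.1(2), $y\notin\{u,u'\}$. On $\Sigma^+$ the leg runs from $u$ to $e$, and on $\Sigma^-$ it runs from $u'$ to $e'$. The cyclic order on $\partial R$ is $u,u',e,e'$. So these two arcs, when drawn in the same copy of $R$, can be taken to cross exactly once. The regions $R[e]$ and $R[e']$ are opposite at $y$, and hence distinct.

Call the leg *$(+)$-flat* if $R^u$ is adjacent to $R[e]$. In that case its arc on $\Sigma^+$ extends to a circuit $\delta^+$ through $R,R[e],R^u$, whose only crossing is $u$.

Call the leg *$(-)$-flat* if $R^{u'}$ is adjacent to $R[e']$. In that case its arc on $\Sigma^-$ extends to a circuit $\delta^-$ through $R,R[e'],R^{u'}$, whose only crossing is $u'$.

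**Leg rule.** If a leg is $(+)$-flat, give all the weight of its end to the $-$ side. If it is $(-)$-flat, give all the weight to the $+$ side. Otherwise divide the weight equally.

This rule is also consistent. If a leg is flat on both sides, then $\delta^+$ and $\delta^-$ cross once in $R$, so they share another region. This forces $R^u=R^{u'}$, and so $\omega(a)=0$ by Lemma 2.1(c).

### Shares

Define the *share* of a piece $U$ by
$$s(U)=\sum\varepsilon(z)\lambda^\pm(z).$$
The sum is over the $2k$ corners of $U$ at ends, and the superscript records the side of the face on which the corner lies. The shares add up to the right side of (2). By (1), Theorem D follows from the next proposition.

## 5. The local estimate

**Proposition 5.1.** *Every piece satisfies $s(U)\le\operatorname{cap}(U)$.*

### 5.1. Large pieces

Suppose $\partial U$ contains $h$ chords and $l$ legs, counted with multiplicity. Then $2h+l=2k$ and $l\le2j$. Each leg contributes at most 1 to the share, and so does each chord, by (3). Therefore
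$$s(U)\le h+l=k+\tfrac12 l\le k+\min(k,j).\tag{4}$$

If $U$ is not a disc, then $\operatorname{cap}(U)\ge3k$ and we are done. If $U$ is a disc, then $\operatorname{cap}(U)=3k+\frac32j-6$, and (4) suffices in these cases:

* $k\ge3$;
* $k=2$ and $j\ge3$;
* $k=2$, $j=2$ and $l=2$;
* $k\le1$ and $j\ge4$.

There is no disc with $k=j=0$, by Lemma 3.1(4) and because $\partial X$ is $\pi_1$-injective. It remains to treat discs with $1\le 2k+j\le5$, and discs with $k=j=2$ and four legs.

### 5.2. The boundary of a small disc

Let $U$ be one of the remaining discs. The dictionary of Section 3.1 and the rules of Section 4 are unchanged if we exchange $+$ with $-$ and heads with tails. So we may assume that $\partial U$ maps to $\Sigma^+$. Its image is null-homotopic in $C$.

Lift this curve to a path $\delta$ in $\widetilde\Sigma$, and shrink the squares to crossings. The path passes from region to region through *joints*, of which $j$ are edges and $k$ are crossings. At a crossing it either goes *straight* to the opposite region or *turns* to an adjacent one. By Lemmas 3.1 and 2.1(a):

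> $(*)$ Consecutive regions of $\delta$ are distinct. Consecutive joints are distinct, and neither is an endpoint of the other.

The colour changes exactly at edge joints and turns. So $j$ plus the number of turns is even.

Pushing $\delta$ off the crossings creates one intersection with the diagram for each turn and two for each straight passage. The total number of intersections is even and at most $2k+j$. It is therefore at most four, except when $k=j=2$ and both passages are straight. Apart from that exception, (H3) shows that $\delta$ is a closed curve.

Call a leg of $U$ *heavy* if its end has $\lambda^+=1$. A heavy leg has weight 1 and is $(-)$-flat. Any other leg contributes at most $\frac12$.

**Lemma 5.2.** *Suppose that $\delta$ is closed, that its regions are distinct, and that $(k,j)$ is $(1,3)$, $(2,1)$ or $(2,2)$. Consider a heavy leg in a region $R$, with the leg notation. Then $\delta$ passes through $R[e']$ or $R^{u'}$.*

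*Proof.* The curve $\delta$ crosses the circuit $\delta^-$ once in $R$, so it meets $\delta^-$ again. It suffices to show that $u'$ is not a joint of $\delta$. If $k=1$, the only crossing joint is $u$. If $k=2$, the other crossing joint comes directly after $e$. It is thus a corner of $R[e]$, and by $(*)$ it is not an endpoint of $e$. By Lemma 2.1(b) it is not a corner of $R$, so it is not $u'$. ∎

### 5.3. The cases

**Case 1: $k=0$ and $j\le3$, or $k=1$ and $j\le1$.** These do not occur. If $k=0$, parity gives $j=2$, and then two regions share two distinct edges, contrary to Lemma 2.1(a). The type $(1,0)$ contradicts $(*)$. In type $(1,1)$, Lemma 2.1(b) makes the crossing joint an endpoint of the edge joint, again contrary to $(*)$.

**Case 2: $(k,j)=(1,2)$, with capacity 0.** By parity, $\delta$ goes straight through its crossing. Its third region is adjacent to both of the regions it uses at that crossing. So both legs are $(+)$-flat, and $s(U)=0$.

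**Case 3: $(k,j)=(2,0)$, with capacity 0.** Here $\delta$ passes through two crossings $u\ne v$ and two regions $R,R'$.

Suppose $R,R'$ have different colours. By Lemma 2.1(b), their common edge $c$ joins $u$ and $v$. Say its tail is $u$. Each of the two chords is short from $c$ to the next side of its region. So both ends at $v$ have $\lambda^+=0$, and both ends at $u$ have $\lambda^+=\omega(c)$. The ends at $u$ have opposite signs by the sign rule. Hence $s(U)=0$.

Suppose $R,R'$ have the same colour. Then $R^u=R^v=R'$. By Lemma 2.1(d), one of the oriented paths in $\partial R$ between these crossings consists of bigon edges. Say it runs from $u$ to $v$. The chord in $R$ is then short from the side with tail $u$ to the side with tail $v$. Its first end has weight zero, and its second end has $\lambda^+=0$. The same argument applies in $R'$. Hence $s(U)=0$.

**Case 4: $(k,j)=(1,3)$, or $(k,j)=(2,2)$ with two turns.** The capacity is $\frac32k$. In type $(1,3)$ the crossing joint is a turn, by parity. We show that the two legs at each turn together contribute at most $\frac32$.

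The curve $\delta$ runs through four regions, each adjacent to the next. These regions are distinct. Indeed, suppose the two neighbours of some region along $\delta$ were equal. Each of the two joints of that region would then be the unique common edge or one of its endpoints. At least one of them is an edge joint, so this contradicts $(*)$.

Consider a turn at $v$ between regions $R$ and $R'$ with common edge $c$. If $v$ is the tail of $c$, the two ends have opposite signs, so they contribute at most 1.

Suppose $v$ is the head of $c$, and use the notation of Lemma 2.2. The two ends lie on $(R,b)$ and $(R',b')$. List the regions of $\delta$ in order as $R,R_2,R_3,R'$.

Assume the leg in $R$ is heavy. In the leg notation, $u'=w$ and $R[e]=R_2$. Lemma 5.2 and the colouring give $R[e']=R'$ or $R^w=R_3$. In the first case $R^w$ is adjacent to $R'$ because the leg is $(-)$-flat. In the second case it is adjacent to $R'$ because $R_3$ is.

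In the same way, if the leg in $R'$ is heavy, then $(R')^{w'}$ is adjacent to $R$. If both legs were heavy, Lemma 2.2 would show that one of them has weight zero, a contradiction. So together they contribute at most $\frac32$.

**Case 5: $(k,j)=(2,1)$, with capacity $\frac32$.** By parity, $\delta$ turns at one crossing $v$ and goes straight through the other, $x$. It consists of

* a leg from $v$ to an edge $e$, in a region $R$;
* a leg from $e$ to $x$, in the region $R''=R[e]$;
* a chord from $x$ to $v$, in the region $R'=(R'')^x$.

These three regions are distinct. Let $c$ be the common edge of $R$ and $R'$, which has $v$ as an endpoint.

Since $R'$ is adjacent to $R$, the leg in $R''$ is $(+)$-flat and contributes nothing. If the leg in $R$ is not heavy, then (3) gives $s(U)\le\frac32$. So assume that it is heavy. We must show that the chord contributes at most $\frac12$.

Both $R'$ and $R''$ differ in colour from $R$, and $R[e']\ne R''$. So Lemma 5.2 gives $R[e']=R'$, which means $e'=c$. Thus the head $y$ of $e$ is the tail of $c$. By $(*)$, $y$ differs from $v$ and from $x$. In particular, $v$ is the head of $c$. Use the notation $b,b',w,w'$ of Lemma 2.2. Since the leg in $R$ is heavy,
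$$\omega(b)=1\quad\text{and}\quad R^w\text{ is adjacent to }R'.\tag{5}$$

*The end of the chord at $x$ has weight zero.* We have $(R')^y=R''=(R')^x$. By Lemma 2.1(d), one of the paths in $\partial R'$ between $x$ and $y$ has a bigon across each edge. The oriented path from $y$ to $x$ begins with $c$. The region across $c$ is $R$, which is not a bigon, by (5). So it is the oriented path from $x$ to $y$ that consists of bigon edges. In particular, the side of $R'$ with tail $x$ is a bigon edge.

*The end of the chord at $v$ has $\lambda^+\le\frac12$.* Suppose not. Then $\omega(b')=1$, and the chord is short from $b'$ to the side with tail $x$. The oriented path in $\partial R'$ from $w'$ to $x$ therefore consists of bigon edges, and may be empty. As $R'$ is not itself a bigon, Lemma 2.1(c) gives $(R')^{w'}=(R')^x=R''$. This region is adjacent to $R$. Together with (5) and $\omega(b')=1$, this contradicts Lemma 2.2.

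Hence $s(U)\le\frac32$.

**Case 6: $(k,j)=(2,2)$, with four legs and two straight passages.** The capacity is 3.

*Suppose first that $\delta$ is closed.* Write its joints and regions cyclically as
$$u,\ R_1,\ e,\ R_2,\ v,\ R_3,\ \bar e,\ R_4,$$
where $R_4=R_1^u$ and $R_3=R_2^v$. The four regions are distinct, by the colouring and Lemma 2.1(a). Let $y$ be the head of $e$.

Assume the leg in $R_1$ is heavy. Lemma 5.2 gives $R_1^{u'}=R_4$ or $R_1[e']=R_3$. The first would give the leg weight zero, by Lemma 2.1(c). So the second holds, and it says that $R_2^y=R_3$. In the same way, if the leg in $R_2$ is heavy, then $R_1^y=R_4$.

If both were heavy, there would be circuits through $R_1,y,R_4,u$ and through $R_2,y,R_3,v$. They cross at $y$ and share no region. Also $u\neq v$, since $u$ is not a corner of $R_2$, by $(*)$ and Lemma 2.1(b). So the circuits would meet exactly once, which is impossible.

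The two legs at $e$ therefore contribute at most $\frac32$. The same holds at $\bar e$, so $s(U)\le3$.

*Suppose now that $\delta$ is not closed.* Let $g\ne1$ be the corresponding deck transformation, and extend $\delta$ periodically in both directions. After being pushed off the crossings, it meets $\widetilde D$ six times in each period. By (H3) and parity, every closed curve representing $g$ meets $D$ at least six times.

In the annulus $\widetilde\Sigma/\langle g\rangle$, take any closed curve representing $g^r$ with $r\ge1$. Oriented smoothing of its double points splits it into simple curves, at least $r$ of which represent $g$. So it meets the diagram at least $6r$ times. It follows that the pushed-off periodic path is a geodesic in the dual graph of $\widetilde D$. In particular, $\delta$ visits each region at most once, and leaves every compact set in both directions.

Suppose that a leg in $R$ is heavy, and use the leg notation. Then $\delta$ crosses $\delta^-$ once in $R$, so it must meet $\delta^-$ again. The only regions of $\delta$ at dual distance at most 2 from $R$ are $R$, $R[e]$ and $R^u$. The only crossing joint between two of these is $u$, so $\delta$ does not pass through $u'$. Hence $R[e']=R[e]$ or $R^{u'}=R^u$. The first is false, and the second would give the leg weight zero. So no leg is heavy, and $s(U)\le2$.

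This proves Proposition 5.1, and with it Theorem D. ∎

## 6. Dehn filling

We now prove statements 1 and 2 of Theorem A under (H1)–(H4). The passage from a surface inequality to a filling theorem follows Agol [A] and Lackenby [L1, §2]. We give the details, since we allow partial fillings and extra boundary components.

We use geometrization [T, P] in the following form. A compact connected orientable 3-manifold $M$ with no sphere boundary is hyperbolic if and only if all of these hold:

* $\pi_1(M)$ is infinite, $\pi_2(M)=0$, and $\partial M$ is $\pi_1$-injective;
* every $\pi_1$-injective map of a torus into $M$ is homotopic into $\partial M$;
* for every $\pi_1$-injective map of an annulus into $M$ with boundary in $\partial M$, a spanning arc is homotopic into $\partial M$ relative to its endpoints.

Write $N=X\cup V$, where $V\neq\emptyset$ is the union of the filling solid tori, and put $P=V\cup\partial N$. Call a closed curve in $\partial X$ *bad* if it is not null-homotopic in $P$. Call it a *filling curve* if it is a non-zero multiple of a filling slope. Every other closed curve in $\partial X$ is null-homotopic in $\partial X$.

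In Steps 1 and 2 we assume $\|c\|\ge6$ for all filling curves $c$. In Steps 3 and 4 we assume $\|c\|\ge7$.

For a surface $F$ mapped to $(X,\partial X)$, a *reducing arc* is a properly embedded arc that does not cut off a disc and whose image is homotopic into $\partial X$ relative to its endpoints.

### Step 1. Each component of $P$ is $\pi_1$-injective in $N$

Suppose not. Make a null-homotopy transverse to the cores of $V$. This gives a planar surface $F$ mapped to $X$, whose boundary consists of one bad curve $c_0$ and $m$ filling curves. Choose $F$ with $m$ minimal. By (H4), $m\ge1$.

Suppose $F$ has a reducing arc. Cut along it, push its two copies into $\partial X$, and cap off any boundary curve that is null-homotopic in $\partial X$. If the arc joins different boundary curves, this lowers $m$ and leaves exactly one bad curve.

Otherwise the arc splits a boundary curve $c$ into curves $c',c''$ with product $c$. It also splits $F$ into surfaces $F',F''$, neither of which is a disc.

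* If $c=c_0$, then one of $c',c''$ is bad, and we keep the surface containing it.
* If $c\ne c_0$, suppose $c_0\subset F'$. If $c'$ is not bad, keep $F'$. If $c'$ is bad, then so is $c''$, and we keep $F''$.

In every case $m$ decreases. So there is no reducing arc, and $F$ is essential. Theorem D gives $6m\le-6\chi(F)=6(m-1)$, a contradiction.

In particular, $\pi_1(N)$ is infinite and $\partial N$ is $\pi_1$-injective.

### Setup for the remaining steps

Let $Z$ be a sphere, an annulus or a torus, and let $g:(Z,\partial Z)\to(N,P)$ be a map. After a homotopy, $g$ maps $m$ disjoint interior discs of $Z$ into $V$, and maps the closure $F$ of their complement to $(X,\partial X)$. In each step we choose a counterexample with $m$ minimal. In each step, (H4) gives $m\ge1$.

The boundary of each disc is a filling curve, since otherwise the disc could be homotoped into $\partial V$.

Given a reducing arc of $F$, homotope $g$ so that a band around the arc maps into $\partial X$. If the arc joins two different discs, then the discs and the band merge into one disc, contrary to minimality. If the arc joins a disc to itself, then the disc and the band form an annulus $E\subset Z$ that maps into $V$.

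### Step 2. $\pi_2(N)=0$

Let $Z$ be a homotopically non-trivial sphere. Suppose an annulus $E$ as above arises. By Step 1, its boundary curves are null-homotopic in $V$. Cap the two components of $Z\setminus E$ by discs in $V$. This gives two spheres, each with fewer than $m$ discs. At least one of them is homotopically non-trivial, since $\pi_2(V)=0$. This contradicts minimality.

So $F$ is essential, and Theorem D gives $6m\le6(m-2)$, a contradiction.

By the Poincaré conjecture, $N$ is irreducible. This proves statement 2.

In the next two steps, the core of an annulus $E$ cannot bound a disc in $Z$. If it did, $E$ would lie in a disc bounded by a component of $\partial E$ and containing at least two of the $m$ discs. By Steps 1 and 2, that larger disc could be homotoped into $V$, lowering $m$.

### Step 3. A spanning arc of any $\pi_1$-injective annulus $(Z,\partial Z)\to(N,P)$ is homotopic into $P$ relative to its endpoints

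Take a minimal counterexample. The remaining kinds of reducing arc are excluded as follows.

* An arc joining the two components of $\partial Z$ is a spanning arc homotopic into $P$, contrary to assumption.
* If the arc joins $\partial Z$ to a disc, delete the disc and the band from $Z$. This gives a counterexample with smaller $m$.
* If the arc joins a component of $\partial Z$ to itself, it cuts off a disc of $Z$ containing at least one of the $m$ discs. Deleting that part gives a counterexample with smaller $m$.
* If the arc joins a disc to itself, then $Z\setminus E$ consists of two $\pi_1$-injective annuli, each with fewer than $m$ discs. Their spanning arcs are homotopic into $P$. Since $E$ maps into $V$, so is a spanning arc of $Z$.

Hence $F$ is essential. Theorem D gives $7m\le-6\chi(F)=6m$, a contradiction.

Since $V$ is disjoint from $\partial N$, this establishes the annulus condition for $N$.

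### Step 4. Every $\pi_1$-injective torus is homotopic into $\partial N$

A $\pi_1$-injective torus in $N$ that lies in $X$ is homotopic into $\partial X$, by (H4). It is not homotopic into $\partial V$, so it is homotopic into $\partial N$. Thus a minimal counterexample $Z$ has $m\geq1$.

Suppose an annulus $E$ arises. Then $Z\setminus E$ is a $\pi_1$-injective annulus with boundary in $V$. By Step 3, its spanning arc is homotopic into $V$. So $g_*\pi_1(Z)$ is conjugate into the fundamental group of a solid torus, contradicting injectivity.

Hence $F$ is essential, and again $7m\le6m$, a contradiction.

By geometrization, $N$ is hyperbolic. This proves statement 1. ∎

## 7. Consequences and sharpness

If two bigons share an edge, Lemma 2.1(c) shows that $\widetilde D$ is the standard diagram of the Hopf link. A closed chain of bigons forces $D$ to be the standard diagram of a $(2,m)$-torus link on $S^2$. Both are excluded by (H4).

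We may therefore collapse each twist region to a vertex. The result is a connected 4-valent graph $G_D\subset\Sigma$ with $t=t(D)$ vertices. Its $2t$ edges are the non-bigon edges of $D$, and its regions are checkerboard-coloured discs.

**End of the proof of Theorem C.** For a knot, $n(K)=2t$. So if $t\ge4$, then $n(K)|q|\ge8$ for every non-trivial slope.

If $\Sigma$ has genus $g$ and $G_D$ has $r$ regions, then $r-t=2-2g$. Both colours occur, so $r\ge2$ and hence $t\ge2g$. Thus $g\ge2$ implies $t\ge4$. ∎

**Proof of Corollary B.** Here $\Sigma=S^2$. A diagram with one twist region represents an unknot or a $(2,m)$-torus link, so $t\ge2$. By primeness, $G_D$ has no loops. Hence $n(K)\ge2$ for every component, and part 1 follows from Theorem A.

In part 2, Theorem A gives $t\le3$. A loopless 4-valent plane graph on two or three vertices consists of four parallel edges or is a triangle with each edge doubled. So $D$ is the closure of a sum of at most three tangles, each a horizontal or vertical twist. Three vertical twists give a pretzel knot. In every other case the knot is the closure of a sum of at most two rational tangles, so it is two-bridge. ∎

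**Sharpness in Theorem A.** Let $G$ be a 3-edge-connected trivalent plane graph. Subdivide each edge $e$ into $k_e\ge2$ edges, and let $D$ be an alternating diagram whose Tait graph is the subdivided graph. The corresponding checkerboard surface $S$ has a disc for each vertex of $G$ and a band with $k_e$ half-twists for each edge $e$.

The Tait graph is 2-connected, so $D$ is prime. The Tait graph has no 2-cycles, and each of its 2-edge cuts lies within a single edge of $G$, so $D$ is twist-reduced. The twist regions correspond to the edges of $G$. The link $L=\partial S$ is hyperbolic, by Menasco's theorem that a non-split prime alternating link other than a torus link is hyperbolic [M2].

Fill every component of $L$ along the integral slope determined by $S$. Then $S$ caps off to a closed surface $\widehat S$. This surface is non-separating, because it meets the core of each filling torus once.

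* Let $G$ be the graph of the cube, with every $k_e$ odd. Since $G$ is bipartite, $S$ is orientable. Its boundary components follow the four left–right (Petrie) hexagons of the cube, so each has $n(K)=6$. We have $\chi(\widehat S)=8-12+4=0$. The filled manifold contains a non-separating torus, so it is not hyperbolic. Thus 7 cannot be replaced by 6 in statement 1. Taking $G$ to be the theta graph instead gives the familiar genus one pretzel knots.
* Let $G$ be the graph of the dodecahedron, with every $k_e$ even. The boundary components of $S$ follow the twelve faces, so each has $n(K)=5$. We have $\chi(\widehat S)=20-30+12=2$. The filled manifold contains a non-separating sphere, so it is reducible. Thus 6 cannot be replaced by 5 in statement 2. ∎

In the first family, equality holds in Theorem D, so its constant is also optimal.
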